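\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Bp}{\mathbf{B}_{+}}
\newcommand{\Nlc}{\operatorname{Nlc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Uniform ampleness of canonical divisors]
{Uniform ampleness of canonical divisors of hyperbolic normal projective varieties}
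\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal projective $n$-fold all of whose subvarieties are of general type,
for instance a Brody hyperbolic one. We prove that $K_X$ is ample at every $\Q$-Gorenstein point
having a log canonical punctured neighbourhood, and that this fails for every other singularity.
The ampleness is uniform. There is an integer $k_n$, depending only on $n$, such that $|k_nK_X|$
embeds the whole smooth locus of $X$, whatever the singularities of $X$ are.
If $X$ is log canonical, the canonical degrees of its subvarieties have a positive lower bound
depending only on $n$.
\end{abstract}

\subjclass[2020]{32Q45, 14E30, 14C20}
\keywords{hyperbolic variety, ample canonical divisor, pluricanonical system}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. A projective variety $X$ is {\it Brody hyperbolic} if it
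receives no non-constant holomorphic map from $\C$, and {\it algebraic Lang hyperbolic} if it receives
none from an abelian variety. Lang \cite{La} predicted that both properties are equivalent to
the following one.
\begin{itemize}
\item[(GT)] Every positive-dimensional subvariety of $X$, including $X$, is of general type.
\end{itemize}
A Weil $\Q$-divisor $D$ on a normal projective variety is {\it ample at a point} $x$ if
$D \sim_{\Q} A + E$ with $A$ ample, $E \ge 0$ and $x \notin \Supp E$.
This forces $D$ to be $\Q$-Cartier near $x$. If $D$ is $\Q$-Cartier everywhere,
it means that $x$ lies outside the augmented base locus $\Bp(D)$.

Hu, Meng and Zhang \cite[Theorem 1.4]{HMZ} proved that the canonical divisor of a $\Q$-Gorenstein
normal projective algebraic Lang hyperbolic variety is ample at smooth points and at Kawamata log terminal (klt)
points. They assume that Calabi--Yau varieties are not algebraic Lang hyperbolic
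\cite[Conjecture 1.1]{HMZ}, and a weak form of abundance \cite[Conjecture 1.3]{HMZ}.
Their theorem leaves open what happens at the other points, and which multiple of $K_X$ is needed.

The first part of this paper (Theorem \ref{ThA}, and Theorem \ref{ThA'} for pairs)
enlarges the locus of ampleness, drops the global $\Q$-Gorenstein assumption, and makes
the ampleness uniform, with constants depending only on the dimension.
The second part (Theorem \ref{ThB}, and Theorem \ref{ThB'} for pairs) shows that no further singularity
can be added to this locus. The last part (Proposition \ref{PropC}) records what can be said
about algebraic Lang hyperbolic varieties when no conjecture is assumed.

Among related results, the ampleness of $K_X$ for compact Brody hyperbolic K\"ahler manifolds is proved
in the recent preprint \cite{OA1}. Qin and Tian \cite{QT} remove the K\"ahler assumption,
prove (GT) for singular Brody hyperbolic projective varieties, and obtain
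positivity on the strata of hyperbolic semi-log canonical pairs.
Ampleness criteria for pairs in terms of hyperbolicity were given by Lu and Zhang \cite{LZ}
and by Fujino \cite{Fj25}, and base loci at klt points were studied in \cite{BBP}.
So when $X$ is log canonical (lc) everywhere, the mere ampleness of $K_X$ should be regarded as known.
In the opposite direction, it is remarked in \cite[\S 1.2]{LSWZ} that a normal Gorenstein
projective variety without rational curves can have non-nef canonical divisor.
As for uniformity, Hacon--McKernan, Takayama and Tsuji \cite{HM, Ta, Ts} showed that a bounded
multiple of $K_X$ gives a birational map, with no control of the open set that is embedded.
Theorems of Angehrn--Siu type \cite{AS, Fj10} apply at a prescribed point,
but for multiples of $K_X$ they give bounds involving the global Cartier index.

Our results are stated under (GT), which is available in the following cases.

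\begin{theorem}\label{known}
A normal projective variety $X$ satisfies {\rm (GT)} if one of the following holds.
\begin{itemize}
\item[(i)] $X$ is Brody hyperbolic.
\item[(ii)] $X$ is algebraic Lang hyperbolic, $\dim X \le 3$, and $X$ is not a Calabi--Yau threefold.
\item[(iii)] $X$ is algebraic Lang hyperbolic, and \cite[Conjectures 1.1 and 1.3]{HMZ}
hold for all varieties birational to subvarieties of $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Case (i) is \cite[Theorem B]{QT}. For (ii) and (iii), apply
\cite[Theorem 1.5 and Remark 1.8]{HMZ} to each subvariety of $X$.
\end{proof}

A proof of abundance in all dimensions is given in the preprint \cite{OA2}.
It makes the assumption of \cite[Conjecture 1.3]{HMZ} in (iii) superfluous.

For a normal variety $X$, let $U(X)$ be the open set of points $x$ such that, in some neighbourhood of $x$,
the divisor $K_X$ is $\Q$-Cartier and $X$ is lc except possibly at $x$.
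Let $U_r(X) \subseteq U(X)$ be the open set where $rK_X$ is Cartier.
Thus $U_1(X)$ contains the smooth locus.
Let $v_d$ be the infimum of $\vol(K_V)$ over all smooth projective $d$-folds $V$ of general type.
It is positive by \cite{HM, Ta, Ts}. Set
$$
c_n := \prod_{d=1}^{n} \big(1 + d\, v_d^{-1/d}\big), \qquad
k_n := (n+2)\big(\lfloor c_n^2 \rfloor + 1\big) + 1 .
$$
The next two theorems are the main results.

\begin{theorem}\label{ThA}
Let $X$ be a normal projective variety of dimension $n$ satisfying {\rm (GT)}.
\begin{itemize}
\item[(1)]
$K_X$ is ample at every point of $U(X)$. More precisely, there are a birational morphism
$f_c : X_c \to X$, which is an isomorphism over $U(X)$, and a reduced $f_c$-exceptional divisor $\Delta_c$
such that $K_{X_c} + \Delta_c$ is ample.
\item[(2)]
For all $r \ge 1$ and $k \ge k_n$, the system $|krK_X|$ embeds $U_r(X)$ in a projective space.
In particular, $|kK_X|$ embeds the smooth locus of $X$ for every $k \ge k_n$.
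\item[(3)]
If $X$ is $\Q$-Gorenstein and lc outside a finite set, then $K_X$ is ample and
$$K_X^{\dim Z} \cdot Z \ \ge\ \varepsilon_n^{\dim Z}$$
for every subvariety $Z \subseteq X$. Here $\varepsilon_n > 0$ depends only on $n$,
and not on the Cartier index of $K_X$.
\end{itemize}
\end{theorem}

Fix a curve $C$ of genus two. A variety finite over $C^n$ is Brody hyperbolic.
It also visibly satisfies (GT), because each of its $d$-dimensional subvarieties dominates a product of $d$ factors.

\begin{theorem}\label{ThB}
Let $Y$ be any normal projective variety of dimension $n$, and let $y \in Y \setminus U(Y)$.
Then there are a normal projective variety $X$, finite over $C^n$, and a surjective morphism $\pi : X \to Y$,
finite and \'etale over a neighbourhood of $y$, such that $K_X$ is ample at no point of $\pi^{-1}(y)$.

If $Y$ is $\Q$-Gorenstein, then $X$ can be chosen $\Q$-Gorenstein and such that every point of $\pi^{-1}(y)$
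lies on a curve of negative $K_X$-degree.
\end{theorem}

The condition $x \in U(X)$ depends only on the analytic germ $(X,x)$.
Hence Theorems \ref{known}, \ref{ThA} and \ref{ThB} determine the singularities at which
hyperbolicity forces ampleness.

\begin{corollary}\label{Cor}
For a point $y$ of a normal projective variety $Y$, the following are equivalent.
\begin{itemize}
\item[(1)] $y \in U(Y)$.
\item[(2)] $K_X$ is ample at $x$ whenever $X$ is a Brody hyperbolic normal projective variety
and $(X,x) \cong (Y,y)$ as analytic germs.
\end{itemize}
If $Y$ is $\Q$-Gorenstein, one may restrict {\rm (2)} to $\Q$-Gorenstein $X$.
\end{corollary}

The next statement applies to $\Q$-Gorenstein algebraic Lang hyperbolic varieties of general type,
with no conjecture assumed.

\begin{proposition}\label{PropC}
Let $X$ be a $\Q$-Gorenstein normal projective variety of general type which contains no rational curve.
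Let $x$ be an lc point such that every positive-dimensional lc centre of $X$ through $x$ is of general type.
Then $K_X$ is ample at $x$.
\end{proposition}

\begin{remark}
(1) In Theorem \ref{ThB}, take $Y$ to be the product of $\PP^{n-2}$ and the projective cone over a smooth plane quartic.
For each $n \ge 3$ this gives a Brody hyperbolic $\Q$-Gorenstein normal projective $n$-fold
whose canonical divisor is not nef.
So the ampleness of $K_X$ for surfaces \cite[Corollary 3.7]{HMZ} does not extend to any higher dimension.

(2) We do not prove \cite[Conjecture 1.1]{HMZ}. For algebraic Lang hyperbolic varieties in general,
Theorem \ref{ThA} therefore remains conditional on it. The conjecture cannot be bypassed,
since a counterexample $X$ would have $U(X) = X$ and $K_X \sim_{\Q} 0$.

(3) The proofs of Theorems \ref{ThA} and \ref{ThB} and of Proposition \ref{PropC} use only published results.
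The preprint \cite{QT} enters through Theorem \ref{known} (i), hence in Corollary \ref{Cor}.
\end{remark}

\begin{setup}
{\bf Comments on the proofs.}
Over a variety satisfying (GT), a relatively ample lc divisor is ample (Proposition \ref{relample}).
Together with lc modifications, this gives Theorem \ref{ThA} (1).
For (2) we cut down lc centres as in \cite{AS, Fj10} and bound their volumes by adjunction as in \cite{HM, Ta, Ts}.
Condition (GT) lets this induction run at every point, rather than at very general points.

For (3), vanishing theorems alone give a bound involving the index of $K_X$ along $Z$.
We therefore run the induction at the generic point of $Z$. When it stops before reaching $Z$,
we apply Proposition \ref{relample} to the lc modification of the auxiliary pair, and obtain a linear system
of bounded slope which is singular along a smaller subvariety of $Z$.
The pigeonhole step there is modelled on the gap argument of \cite{EKL}.

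For Theorem \ref{ThB} we blow up an ideal built from the lc modification of $Y$.
This makes the canonical divisor arbitrarily negative on the non-lc locus,
while the restriction of an ample free divisor to that locus stays fixed.
A branched cover then makes the variety hyperbolic, and adds only a bounded multiple of that divisor.
\end{setup}

\section{Preliminary results}

\begin{setup}
{\bf Conventions and notation.}
\begin{itemize}
\item[(i)]
We follow \cite{KM}. Varieties are quasi-projective, and subvarieties are closed and irreducible.
To {\it embed} means to define a locally closed immersion.
\item[(ii)]
A {\it pair} $(Y,\Theta)$ consists of a normal variety and a $\Q$-divisor $\Theta \ge 0$ such that
$K_Y + \Theta$ is $\Q$-Cartier. A {\it boundary} is a $\Q$-divisor with coefficients in $[0,1]$.
\item[(iii)]
For a prime divisor $w$ over $Y$, we write $A_{\Theta}(w)$ for its log discrepancy, and
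$w(B)$ for its coefficient in the pullback of a $\Q$-Cartier divisor $B$.
The non-lc locus is denoted by $\Nlc(Y,\Theta)$.
\item[(iv)]
An {\it lc centre} is a subvariety, not contained in $\Nlc(Y,\Theta)$, which is the centre
of some $w$ with $A_{\Theta}(w) = 0$. A {\it stratum} is an lc centre or $Y$ itself.
\item[(v)]
Let $\Delta$ be a boundary on a normal variety $X$, with $K_X + \Delta$ not necessarily $\Q$-Cartier.
We define $U(X,\Delta)$ and $U_r(X,\Delta)$ as in the Introduction, using $K_X + \Delta$ and $(X,\Delta)$
in place of $K_X$ and $X$.
\end{itemize}
\end{setup}

\begin{theorem}\label{quoted}
\begin{itemize}
\item[(1)]
Let $(X,\Theta)$ be a pair, and let $\Theta^{\flat}$ be obtained from $\Theta$ by lowering to $1$ all coefficients
greater than $1$. There is a projective birational morphism $f : X' \to X$, the lc modification, such that
$(X',\Theta')$ is lc and $K_{X'} + \Theta'$ is $f$-ample. Here $\Theta'$ is the sum of $f_*^{-1}\Theta^{\flat}$
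and all $f$-exceptional prime divisors.
\item[(2)]
Let $(Y,\Delta)$ be a dlt pair, projective over a normal variety $X$. Suppose that it has a good minimal model
over an open set $X^{\circ} \subseteq X$, and that every stratum meets the preimage of $X^{\circ}$.
Then it has a good minimal model over $X$.
\item[(3)]
For an lc pair, the intersection of two lc centres is a union of lc centres.
\item[(4)]
Let $(Y,\Delta)$ be a projective lc pair and $L = K_Y + \Delta$.
If $L$ is not nef, it is negative on some rational curve.
For each stratum $V$ there are a projective dlt pair $(S,B)$ and a surjective morphism $h : S \to V$ with
$K_S + B \sim_{\Q} h^*L$.
\item[(5)]
In {\rm (4)}, if $L$ is nef and its restriction to every stratum is big, then $L$ is semi-ample.
\item[(6)]
Let $h : Y' \to Y$ be a morphism of projective varieties with $Y'$ smooth, $B$ a boundary with simple
normal crossing {\rm (snc)} support, and $N$ a Cartier divisor with $N \sim_{\Q} K_{Y'} + B + h^*A$
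for an ample $\Q$-divisor $A$. Then $H^i(Y, h_*\OO_{Y'}(N)) = 0$ for $i > 0$.
\item[(7)]
Let $q : S \to T$ be a surjective morphism of smooth projective varieties with connected fibres, $B$ an snc boundary,
and $k > 0$ with $kB$ integral. Then $\EE = q_*\OO_S(k(K_{S/T} + B))$ is weakly positive.
That is, for each ample Cartier divisor $A$ and each integer $\alpha > 0$, there is an integer $\beta > 0$ such that
$(\operatorname{Sym}^{\alpha\beta}\EE)^{\vee\vee} \otimes \OO_T(\beta A)$ is generically generated by global sections.
\end{itemize}
\end{theorem}

\begin{proof}
For (1), see \cite[Theorem 1.1]{OX} when $\Theta$ is a boundary and \cite[\S 1.1]{FH1} in general.
Part (2) is \cite[Theorem 1.1]{HX}. For (3), (4) and (6), see \cite[Theorems 9.1, 1.1, 10.4 and 6.3]{Fj11};
in (4), $S$ is a stratum of a dlt blowup. Part (5) is a case of \cite[Theorem 4.2]{FG}.
For (7), see \cite[Theorem 4.13]{Ca} and \cite[Theorem 1.1]{Fj17}.
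\end{proof}

By (3), through any point, closed or not, at which a pair is lc, there is a smallest stratum.

\begin{lemma}\label{lcmod}
In Theorem \ref{quoted} {\rm (1)}, put $G = f^*(K_X + \Theta) - (K_{X'} + \Theta')$.
Then $G \ge 0$, $\Supp G = f^{-1}(\Nlc(X,\Theta))$, and $f$ is an isomorphism over the lc locus.
Moreover $w(G) \ge -A_{\Theta}(w)$ for every prime divisor $w$ over $X$.
\end{lemma}

\begin{proof}
The divisor $-G$ is $f$-ample and $f_*G \ge 0$. By the negativity lemma \cite[Lemma 3.39]{KM},
$G \ge 0$ and each fibre of $f$ is contained in $\Supp G$ or disjoint from it.
A fibre disjoint from $\Supp G$ is finite, so $f$ is an isomorphism near it and its image is an lc point.
Conversely, $G \le 0$ over the lc locus by the definition of $\Theta'$.
Finally, $A_{\Theta}(w) + w(G) = A_{\Theta'}(w) \ge 0$.
\end{proof}

\begin{lemma}\label{adj}
Let $V$ be a stratum of dimension $d > 0$ of a projective pair $(Y,\Theta)$.
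\begin{itemize}
\item[(1)]
If $V$ is of general type, then $\vol((K_Y + \Theta)|_V) \ge v_d$.
If $V$ is not uniruled, then $(K_Y + \Theta)|_V$ is pseudo-effective.
\item[(2)]
There is a dense smooth open set $V^{\circ} \subseteq V$ with the following property.
Let $z \in V^{\circ}$, and let $P \ge 0$ be a $\Q$-Cartier $\Q$-divisor with $V \not\subseteq \Supp P$.
Then $(Y, \Theta + P)$ is lc at $z$ if $\mult_z(P|_V) \le 1$, and is not lc at $z$ if $\mult_z(P|_V) > d$.
\end{itemize}
\end{lemma}

\begin{proof}
We use \cite[Theorem 1.2]{FH2}; for $V = Y$ a log resolution gives the same data.
It provides a b-divisor $\mathbf{B}$ on the normalization $V^{\nu}$ and a resolution $p : V' \to V^{\nu}$,
on which $\mathbf{K} + \mathbf{B}$ descends, such that
$$p^*\big((K_Y + \Theta)|_{V^{\nu}}\big) \sim_{\Q} K_{V'} + B' + M' .$$
Here $M'$ is nef, $B' = \mathbf{B}_{V'}$ has snc support, $p_*B' \ge 0$, and $V \cap \Nlc(Y,\Theta)$
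is the image of the components of $B'$ with coefficient greater than $1$.

The negative part of $B'$ is $p$-exceptional. Adding it to the left side changes neither the volume nor
pseudo-effectivity. This gives (1), since $K_{V'}$ is pseudo-effective when $V$ is not uniruled \cite{BDPP}.

For (2), let $V^{\circ}$ be a dense open set over which $V' \to V$ is an isomorphism and $B' = 0$.
The coefficients of $\mathbf{B}$ are defined by lc thresholds on the divisors of log discrepancy zero
with centre $V$ \cite[Definition 1.3]{FH2}. So replacing $\Theta$ by $\Theta + P$ adds to $\mathbf{B}$
the pullback of $P|_V$. By the same theorem for $\Theta + P$, the pair $(Y, \Theta + P)$ is lc at $z \in V^{\circ}$
if and only if $(V^{\circ}, P|_V)$ is lc at $z$. On a smooth variety the two multiplicity criteria are standard.
\end{proof}

\begin{lemma}\label{centres}
Let $(Y,\Theta)$ be a projective pair which is lc at the generic point $\xi$ of a subvariety $Z \subsetneq Y$.
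\begin{itemize}
\item[(1)]
Suppose that $Z$ is an irreducible component of the base locus of a linear system $\Lambda \subseteq |M|$, with $M$ Cartier.
Then there are $c \in \Q_{\ge 0}$ and $0 \le D \sim_{\Q} cM$ such that $Z$ is an lc centre of $(Y, \Theta + D)$.
\item[(2)]
Let $V$ be the smallest stratum through $\xi$. Let $B \ge 0$ be $\Q$-Cartier, with $V \not\subseteq \Supp B$
and $(Y, \Theta + B)$ not lc at $\xi$. Then for some rational $0 \le c < 1$, the pair $(Y, \Theta + cB)$ is lc at $\xi$
and its smallest stratum through $\xi$ is strictly contained in $V$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take a log resolution of $\Theta$ and $\Lambda$, and let $F$ be the fixed part of the pullback of $\Lambda$.
Let $c$ be the minimum of $A_{\Theta}(w)/w(F)$ over the components $w$ of $F$ with centre $Z$.
Take $D = \frac{c}{l}(D_1 + \cdots + D_l)$ with $l > c$ and $D_i \in \Lambda$ general.

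(2) Let $c$ be the lc threshold of $B$ at $\xi$. Then $V$ is still a stratum of $(Y, \Theta + cB)$,
and this pair has an lc centre through $\xi$ inside $\Supp B$. The smallest stratum lies in both.
\end{proof}

The next lemma is a form of the limit argument of \cite{AS}.

\begin{lemma}\label{cut}
Let $(Y,\Theta)$ be a projective pair with $K_Y + \Theta \sim_{\Q} \lambda L$, where $L$ is ample and $\lambda > 0$.
Let $V$ be a stratum of general type and of dimension $d > 0$, let $x \in V$, and let
$\mu > d \lambda v_d^{-1/d}$ be rational. Then there is $0 \le B \sim_{\Q} \mu L$ such that
$V \not\subseteq \Supp B$ and $(Y, \Theta + B)$ is not lc at $x$.
\end{lemma}

\begin{proof}
By Lemma \ref{adj} (1), $(\mu L)^d \cdot V > d^d$. So for $k$ large and divisible,
$h^0(V, k\mu L) > \binom{kd+d}{d}$ and all sections on $V$ extend to $Y$.
Choose a linear system $\Lambda \subseteq |k\mu L|$ restricting isomorphically onto the complete system on $V$.
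No member of $\Lambda$ contains $V$. The algebraic set
$$I = \{(z,Q) \in V^{\circ} \times \Lambda \ : \ \mult_z(Q|_V) > kd\}$$
maps onto $V^{\circ}$, so its closure in $V \times \Lambda$ contains a point $(x, Q_0)$.
Choose a smooth pointed curve $(T,0)$ and a morphism $t \mapsto (x_t, Q_t)$ which sends $0$ to $(x,Q_0)$
and $T \setminus \{0\}$ into $I$. Let $\mathcal{Q} \subset Y \times T$ be the total divisor.

Put $B = Q_0/k$, and suppose that $(Y, \Theta + B)$ is lc at $x$. By inversion of adjunction on log canonicity \cite{Kk},
the pair $(Y \times T,\ \Theta \times T + \mathcal{Q}/k + Y \times \{0\})$ is lc on an open neighbourhood $\Omega$ of $(x,0)$.
By generic smoothness on a log resolution, $(Y, \Theta + Q_t/k)$ is then lc on $\Omega \cap (Y \times \{t\})$
for general $t$. This set contains $x_t$, which contradicts Lemma \ref{adj} (2).
\end{proof}

\begin{proposition}\label{relample}
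Let $(Y,\Delta)$ be a projective lc pair, and $g : Y \to W$ a morphism to a projective variety satisfying {\rm (GT)}.
If $L = K_Y + \Delta$ is $g$-ample, then it is ample.
\end{proposition}

\begin{proof}
Every rational curve on $Y$ is contracted by $g$. So $L$ is nef by Theorem \ref{quoted} (4),
as in \cite[Lemma 2.5]{HMZ}.

We claim that $L|_V$ is big for every stratum $V$. This is clear if $g(V)$ is a point.
Otherwise take $h : (S,B) \to V$ as in Theorem \ref{quoted} (4), and let $S \to T \to g(V)$ be the Stein factorization.
Then $T$ is of general type. By flattening \cite[Lemma 7.3]{Vi}, there are a resolution $T' \to T$
and a log resolution $\rho : S' \to S$ such that the induced map $q : S' \to T'$ is a morphism,
and every prime divisor whose image in $T'$ has codimension at least two is $\rho$-exceptional.
Let $B'$ be the sum of $\rho_*^{-1}B$ and all $\rho$-exceptional prime divisors.
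Then $K_{S'} + B' \ge \rho^*(K_S + B)$. Since $L$ is $g$-ample,
$\EE = q_*\OO_{S'}(k(K_{S'/T'} + B'))$ is non-zero for sufficiently divisible $k$.

Let $H$ be ample on $W$, and let $A$ be an ample Cartier divisor on $T'$ with $A - H|_{T'}$ ample.
Choose $\alpha > 0$ with $|\alpha k K_{T'} - 2A| \ne \emptyset$.
Let $T'' \subseteq T'$ be the locus where $\EE$ is locally free; its complement has codimension at least two.
By Theorem \ref{quoted} (7) and multiplication of sections, for some $\beta > 0$ the divisor
$\alpha\beta k(K_{S'/T'} + B') + \beta q^*A$ has a non-zero section on $q^{-1}(T'')$.
Hence so does $\beta(\alpha k(K_{S'} + B') - q^*A)$. The poles of this section on $S'$ are $\rho$-exceptional.
Pushing forward, we find that $h^*(\alpha k L - g^*H)$ is $\Q$-linearly equivalent to an effective divisor.
Thus $(\alpha k L - g^*H)|_V$ is pseudo-effective. As $L + c\, g^*H$ is ample for $c \gg 0$, the claim follows.

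By Theorem \ref{quoted} (5), a multiple of $L$ defines a generically finite morphism $\phi$.
Suppose that a fibre of $\phi$ has a positive-dimensional component $F$.
Then $L|_F \equiv 0$, so $g|_F$ is finite and $F$ is of general type.
Apply Lemma \ref{centres} (1) to the pullbacks of the hyperplanes through $\phi(F)$.
It makes $F$ an lc centre of some $(Y, \Delta + D)$ with $D \sim_{\Q} c'L$.
Lemma \ref{adj} (1) then says that $L|_F$ is big, a contradiction. So $\phi$ is finite and $L$ is ample.
\end{proof}

\section{Proof of Theorems}

We prove the following versions for pairs. Theorem \ref{ThA} is the case $\Delta = 0$ of the first one.
The constants do not depend on $\Delta$.

\begin{theorem}\label{ThA'}
Let $X$ be a normal projective variety of dimension $n$ satisfying {\rm (GT)}, let $\Delta$ be a boundary on $X$,
and put $U = U(X,\Delta)$.
\begin{itemize}
\item[(1)]
There are a projective pair $(X_c, \Delta_c)$, lc outside a finite set, and a birational morphism $f_c : X_c \to X$,
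which is an isomorphism over $U$, such that $K_{X_c} + \Delta_c$ is ample and
$\Delta_c - (f_c)_*^{-1}\Delta$ is a reduced exceptional divisor.
The divisor $K_X + \Delta$ is ample at every point of $U$.
If it is $\Q$-Cartier, then $E_c := f_c^*(K_X + \Delta) - (K_{X_c} + \Delta_c)$ is effective and exceptional,
and $f_c(\Supp E_c) = X \setminus U$.
\item[(2)]
If $r\Delta$ is integral and $k \ge k_n$, then $|kr(K_X + \Delta)|$ embeds $U_r(X,\Delta)$.
\item[(3)]
If $U = X$, then $K_X + \Delta$ is ample, and $(K_X + \Delta)^e \cdot Z \ge \varepsilon_n^e$
for every subvariety $Z$ of dimension $e$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{ThB'}
Let $(Y,\Delta)$ be a projective pair of dimension $n$ with $\Delta$ a boundary, and let $y \in Y$.
Then there are a projective pair $(X,\Delta_X)$, a surjective morphism $\pi : X \to Y$ and an open set $Y^{\circ} \ni y$
with the following properties.
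\begin{itemize}
\item[(1)] $X$ is finite over $C^n$, and $\Delta_X = 0$ if $\Delta = 0$.
\item[(2)] Over $Y^{\circ}$, the morphism $\pi$ is finite and \'etale, and $\Delta_X = \pi^*\Delta$.
\item[(3)] $-(K_X + \Delta_X)$ is ample on the closure of $\pi^{-1}(Y^{\circ} \cap \Nlc(Y,\Delta))$.
\end{itemize}
\end{theorem}

\begin{setup}
{\bf Proof of Theorem \ref{ThA'} (1)}
\end{setup}

Let $X^{\circ}$ be the open set where $K_X + \Delta$ is $\Q$-Cartier, and let $Y^{\circ} \to X^{\circ}$ be the
lc modification. We first extend it over $X$.

Take a log resolution $\widetilde{Y} \to X$ of $(X,\Delta)$ whose part $\widetilde{Y}^{\circ}$ over $X^{\circ}$
dominates $Y^{\circ}$. Let $\widetilde{\Delta}$ be the strict transform of $\Delta$ plus those exceptional prime divisors
which meet $\widetilde{Y}^{\circ}$. If a stratum of $(\widetilde{Y}, \widetilde{\Delta})$ misses $\widetilde{Y}^{\circ}$,
blow it up and replace $\widetilde{\Delta}$ by its strict transform. This lowers the number of such strata,
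so we may assume that there are none.

On $\widetilde{Y}^{\circ}$, the divisor $K_{\widetilde{Y}} + \widetilde{\Delta}$ is the pullback of
the lc divisor of $Y^{\circ}$ plus an effective exceptional divisor.
So a minimal model program over $Y^{\circ}$ ends with a dlt blowup of $Y^{\circ}$ \cite[Theorem 3.4]{Bi12},
and this is a good minimal model over $X^{\circ}$.
By Theorem \ref{quoted} (2), $(\widetilde{Y}, \widetilde{\Delta})$ has a good minimal model over $X$.
Hence it has an lc model $f : (Y,\Delta_Y) \to X$, which agrees with $Y^{\circ}$ over $X^{\circ}$.
By Proposition \ref{relample}, $K_Y + \Delta_Y$ is ample.

Let $S$ be the finite set of non-lc points in $U$. By Lemma \ref{lcmod}, $f$ is an isomorphism over $U \setminus S$.
Glue $Y \setminus f^{-1}(S)$ and $U$ along $U \setminus S$. We get a normal complete variety $X_c$ and a factorization
$$f : Y \overset{p}{\longrightarrow} X_c \overset{f_c}{\longrightarrow} X .$$
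Put $\Delta_c = p_*\Delta_Y$. Then $L = K_{X_c} + \Delta_c$ is $\Q$-Cartier, and $(X_c,\Delta_c)$ is lc outside $S$.
By Lemma \ref{lcmod}, $p^*L = K_Y + \Delta_Y + G$ with $G \ge 0$ supported over $S$.
The strict transform of a positive-dimensional subvariety of $X_c$ does not lie in $\Supp G$,
so $L$ is big on every such subvariety. In particular $L$ is nef, and it is ample by the Nakai--Moishezon criterion.

Let $x \in U$, and let $A$ be an ample $\Q$-divisor on $X$ so small that $L - f_c^*A$ is ample.
Choose $0 \le E \sim_{\Q} L - f_c^*A$ missing $f_c^{-1}(x)$. Then $K_X + \Delta \sim_{\Q} A + (f_c)_*E$ is ample at $x$.
The assertion about $E_c$ follows from Lemma \ref{lcmod}, as $X^{\circ} = X$ in that case. \qed

\begin{setup}
{\bf Proof of Theorem \ref{ThA'} (2)}
\end{setup}

Sections of $kr(K_{X_c} + \Delta_c)$ are sections of $kr(K_X + \Delta)$.
A subvariety of $X_c$ which meets $f_c^{-1}(U)$ is birational to a subvariety of $X$.
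So it suffices to apply the next proposition to $(X_c,\Delta_c)$ and the open set $U_r(X,\Delta)$,
noting that $(n+2)m_1 + r \le k_n r$.

\begin{proposition}\label{embed}
Let $(Y,\Delta)$ be a projective pair of dimension $n$ such that $L = K_Y + \Delta$ is ample and
$S = \Nlc(Y,\Delta)$ is finite. Suppose that $r\Delta$ is integral. Let $U \subseteq Y$ be a non-empty open set on which
$rL$ is Cartier, such that every positive-dimensional subvariety meeting $U$ is of general type.
Let $m_1$ be the least multiple of $r$ greater than $c_n^2$.

Then, for a multiple $m$ of $r$, the system $|mL|$ has no base point on $U$ if $m > c_n$,
and embeds $U$ if $m \ge (n+2)m_1 + r$.
\end{proposition}

\begin{proof}
{\it Step 1: making a point an lc centre.}
Let $(Y,\Theta)$ be a pair which is lc at $x \in U$, with $K_Y + \Theta \sim_{\Q} \lambda L$ and $\lambda \ge 1$.
Suppose that the smallest stratum through $x$ has dimension $d > 0$.
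By Lemmas \ref{cut} and \ref{centres} (2), we can enlarge $\Theta$ so that the pair stays lc at $x$ and this dimension drops.
In doing so $\lambda$ is multiplied by at most $1 + d v_d^{-1/d}$, up to an arbitrarily small error.
Hence for each $\eta > 0$ there is $\Theta_1 \ge \Theta$ such that $x$ is an lc centre of $(Y,\Theta_1)$ and
$$K_Y + \Theta_1 \sim_{\Q} \lambda_1 L, \qquad \lambda_1 < c_n\lambda + \eta .$$

{\it Step 2: a subsheaf of $\OO_Y(mL)$.}
Let $(Y,\Theta)$ be a pair with $K_Y + \Theta \sim_{\Q} \lambda L$, let $m$ be a positive multiple of $r$,
and let $\Sigma \subset U$ be finite. Take a log resolution $h : Y' \to Y$ of $(Y,\Theta)$ and write
$K_{Y'} + \Theta' = h^*(K_Y + \Theta)$. Let $T$ be the sum of the components of $\Theta'$ with coefficient $1$
whose images meet $U \setminus \Sigma$. Put
$$R = h^*(mL) - \Theta', \qquad N = \lceil R \rceil + T .$$
The divisor $mL$ is integral, and it is Cartier on $U$. So the fractional part of $R$ has snc support,
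and $R$ has integer coefficients along $T$. Thus $B' = N - R$ is an snc boundary, and
\begin{equation}\label{EqN}
N \sim_{\Q} K_{Y'} + B' + (m - \lambda)h^*L, \qquad h_*N \le mL .
\end{equation}
On $U$ we have $h_*\OO_{Y'}(N) = \JJ \cdot \OO_U(mL)$, where $\JJ = h_*\OO_{Y'}(T - \lfloor \Theta' \rfloor)|_U$ is an ideal sheaf.
Its zeros are the points of $U \cap \Nlc(Y,\Theta)$, together with those points of $\Sigma$
which are images of components of $\Theta'$ with coefficient $1$.

Suppose that $m > \lambda$. Then $H^1(Y, h_*\OO_{Y'}(N)) = 0$ by Theorem \ref{quoted} (6),
so every section of $\OO_Y(mL)/h_*\OO_{Y'}(N)$ lifts. Consequently:
\begin{itemize}
\item[$(*)$] if $x$ is an isolated zero of $\JJ$, then some section of $mL$ is non-zero at $x$
and vanishes at all other zeros of $\JJ$.
\end{itemize}

{\it Step 3: freeness and separation of points.}
Let $m > c_n$ and $x \in U$. If $x \in S$, use $(*)$ with $\Theta = \Delta$ and $\Sigma = \emptyset$.
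Otherwise, start Step 1 from $\Delta$ and use $(*)$ with $\Theta_1$ and $\Sigma = \{x\}$.
Here and below, $h$ is chosen to extract a divisor of log discrepancy at most zero with centre $z$, for each $z \in \Sigma$.
In both cases $x$ is not a base point of $|mL|$.

Now let $x \ne y$ be points of $U \setminus S$, and take $\Theta_1$ for $x$ as above, with $\eta$ small.
If $(Y,\Theta_1)$ is not lc at $y$, then $(*)$ gives a section of $m_1L$ vanishing at $y$ but not at $x$.
Otherwise apply Step 1 to $\Theta_1$ and $y$. We get $\Theta_2 \ge \Theta_1$, having $y$ as an lc centre,
with $K_Y + \Theta_2 \sim_{\Q} \lambda_2 L$ and $\lambda_2 < m_1$.
For $\Theta_2$ and $\Sigma = \{x,y\}$, both points are zeros of $\JJ$ and $y$ is isolated.
So $(*)$ gives a section of $m_1L$ vanishing at $x$ but not at $y$.
Therefore the map $\phi$ defined by $|m_1L|$ is a quasi-finite morphism on $U$.

{\it Step 4: embedding.}
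Let $\Gamma$ be the normalization of the graph of $\phi$, and let $\Gamma \to Y_1$ be the connected part of the
Stein factorization of its map to projective space. The pullback $H$ of $\OO(1)$ to $Y_1$ is ample and free.
Each point of $U \subseteq \Gamma$ is isolated in its fibre. By Zariski's main theorem,
$U$ is identified with an open subset of $Y_1$ whose full preimage in $\Gamma$ is $U$.

Write $m = m_2 + (n+2)m_1$, where $m_2$ is a positive multiple of $r$.
Form $N$ as in Step 2 for $\Theta = \Delta$, $\Sigma = \emptyset$ and the integer $m_2$,
using a resolution $Y'$ which dominates $\Gamma$. Let $h_1 : Y' \to Y_1$ be the induced morphism,
and put $\GG_0 = (h_1)_*\OO_{Y'}(N)$. We write $(j)$ for the twist by $H^{\otimes j}$.
The semi-ample divisor $(m_2 - 1)h^*L$ in (\ref{EqN}) can be absorbed into $B'$.
So Theorem \ref{quoted} (6) gives $H^i(Y_1, \GG_0(j)) = 0$ for $i, j \ge 1$.
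Let $\GG \supseteq \GG_0$ be the coherent sheaf equal to $\OO_U(m_2L)$ on $U$ and to $\GG_0$ outside $S \cap U$.
As $\GG/\GG_0$ has finite length, also
$$H^i(Y_1, \GG(j)) = 0 \qquad (i, j \ge 1).$$
By Castelnuovo--Mumford regularity \cite[Theorem 1.8.5]{Lz}, $\GG(j)$ is globally generated for $j \ge n+1$.
Hence for $x \in U$ we have $H^1(\mm_x\GG(n+1)) = 0$, while $H^i(\mm_x\GG(j)) = H^i(\GG(j))$ for $i \ge 2$.
By regularity again, $\mm_x\GG(n+2)$ is globally generated.

The sections of $\GG(n+2)$ thus define a morphism $\psi$ from the closure of $U$ in $\PP(\GG)$ to a projective space.
For $x \in U$, the scheme $\psi^{-1}(\psi(x))$ is the reduced point $x$.
Being proper, $\psi$ is a closed immersion over a neighbourhood of $\psi(x)$. So $\psi$ embeds $U$.

Finally, represent $h_1^*H$ by the moving part $M$ of $|m_1L|$ on $Y'$,
so that $h_*M \le m_1L$, and $M = h^*(m_1L)$ over $U$.
Away from the fibres over $S \cap U$, a section of $\GG(n+2)$ is a section of $N + (n+2)M$;
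on $U$ it is a section of $mL$. By (\ref{EqN}), it is a section of $mL$ on all of $Y$.
So a subsystem of $|mL|$ without base points on $U$ embeds $U$, and hence $|mL|$ does.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{ThA'} (3)}
\end{setup}

Here $X_c = X$, so $L = K_X + \Delta$ is ample. Fix a rational number $\beta$ greater than $n$ and than
$d v_d^{-1/d}$ for all $d \le n$. Put
$$\lambda_0 = \big(1 + (n+1)\beta\big)^n, \qquad \varepsilon_n = (\beta\lambda_0)^{-1} .$$
We use induction on $e = \dim Z$, the case $e = 0$ being trivial. Let $e \ge 1$, and let $\xi$ be the generic point of $Z$.

Consider pairs $(X,\Theta)$ which are lc at $\xi$, with $K_X + \Theta \sim_{\Q} \lambda L$.
We start from $\Theta = \Delta$ and $\lambda = 1$. Let $V$ be the smallest stratum through $\xi$.
If $V = Z$, we stop. Suppose that $V \ne Z$.
By Lemma \ref{centres} (1), there is $\Theta^+ \ge \Theta$ such that $Z$ is an lc centre of $(X,\Theta^+)$;
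we need no bound on $\Theta^+$. Let $Z^{\circ} \subseteq Z$ be the open set given by Lemma \ref{adj} (2) for $\Theta^+$,
and pick $x \in Z^{\circ}$. By Lemma \ref{cut}, there is $0 \le B \sim_{\Q} \beta\lambda L$ such that
$V \not\subseteq \Supp B$ and $(X, \Theta + B)$ is not lc at $x$.
If $(X, \Theta + (e+1)B)$ is lc at $\xi$, we stop.
If not, we apply Lemma \ref{centres} (2) to $(e+1)B$ and repeat the procedure with the new pair.

Each repetition lowers $\dim V$ and multiplies $\lambda$ by at most $1 + (n+1)\beta$.
So we stop in one of the following two cases.

\smallskip
{\it Case 1: $V = Z$ and $\lambda \le \lambda_0$.}
Lemma \ref{adj} (1) gives $L^e \cdot Z \ge v_e \lambda_0^{-e} \ge \varepsilon_n^e$.

\smallskip
{\it Case 2: $(X, \Theta + (e+1)B)$ is lc at $\xi$, and $\lambda(1 + (e+1)\beta) \le \lambda_0$.}
Put $W_j = Z \cap \Nlc(X, \Theta + jB)$. Then
$$x \in W_1 \subseteq W_2 \subseteq \cdots \subseteq W_{e+1} \subsetneq Z .$$
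The dimensions of these $e+1$ sets at $x$ lie between $0$ and $e-1$.
So for some $1 \le j \le e$, the sets $W_j$ and $W_{j+1}$ have a common irreducible component $T$ through $x$.

Let $f : X' \to X$ be the lc modification of $(X, \Theta + (j+1)B)$, and let $G$ be as in Lemma \ref{lcmod}.
We have $K_X + \Theta + (j+1)B \sim_{\Q} \lambda' L$ with $\lambda' \le \lambda_0$.
By Proposition \ref{relample}, $\lambda' f^*L - G$ is ample.
For $k$ large and divisible, let $\Lambda \subseteq |k\lambda' L|$ be the system of divisors $Q$ with $f^*Q \ge kG$.
By Lemma \ref{lcmod}, its base locus is $\Nlc(X, \Theta + (j+1)B)$, which meets $Z$ in $W_{j+1}$.

We claim that every $Q \in \Lambda$ not containing $Z$ satisfies
\begin{equation}\label{EqM}
\mult_T(Q|_Z) \ge k/n .
\end{equation}
Put $P = Q/k$, and let $z$ be a general point of $T$. Then $z \in Z^{\circ}$, because $x \in T \cap Z^{\circ}$.
Since $z \in W_j$, there is a prime divisor $w$ over $X$ whose centre contains $z$, with $A_{\Theta}(w) < j\, w(B)$.
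Lemma \ref{lcmod} gives
$$w(P) \ \ge\ w(G) \ \ge\ (j+1)\,w(B) - A_{\Theta}(w) \ >\ w(B) .$$
Hence $A_{\Theta}(w) < j\, w(P)$. So $(X, \Theta + jP)$ is not lc at $z$, and neither is $(X, \Theta^+ + jP)$.
By the choice of $Z^{\circ}$, we get $\mult_z(jP|_Z) > 1$. This proves (\ref{EqM}).

Let $c = e - \dim T \ge 1$. We construct effective cycles $Z_0 = Z, Z_1, \dots, Z_c$ with $\dim Z_i = e - i$,
all of whose components contain $T$. For $1 \le i \le c$, no component of $Z_{i-1}$ lies in $W_{j+1}$,
since it strictly contains the irreducible component $T$ of $W_{j+1}$.
So a general $Q_i \in \Lambda$ meets $Z_{i-1}$ properly.
Let $Z_i$ be the part of $Q_i \cdot Z_{i-1}$ formed by the components containing $T$.
By (\ref{EqM}) and the ampleness of $L$,
$$\mult_T Z_i \ge \frac{k}{n}\,\mult_T Z_{i-1}, \qquad
L^{e-i} \cdot Z_i \le k\lambda_0\, L^{e-i+1} \cdot Z_{i-1} .$$
Thus $Z_c \ge (k/n)^c\, T$, and the induction hypothesis for $T$ gives
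$$L^e \cdot Z \ \ge\ (n\lambda_0)^{-c}\, L^{e-c} \cdot T \ \ge\ \varepsilon_n^{c}\,\varepsilon_n^{e-c} .$$
Theorems \ref{ThA'} and \ref{ThA} are now proved. \qed

\begin{setup}
{\bf Proof of Theorem \ref{ThB'}}
\end{setup}

Put $P = C^n$. Fix a finite surjective morphism $\psi : P \to \PP^n$, with ramification divisor $R$.
Fix an integer $b$ such that $b\,\psi^*\OO(1) - R$ is nef.

{\it Step 1: a blowup.}
Put $Z = \Nlc(Y,\Delta)$. Let $f : (Y',\Delta') \to Y$ be the lc modification, and let $G$ be as in Lemma \ref{lcmod}.
As $\Delta$ is a boundary, $G$ is $f$-exceptional and $Z$ has codimension at least two.
Since $-G$ is $f$-ample, we can choose an integer $a > 0$ such that $aG = \sum a_iG_i$ is Cartier and the ideal
$\II = f_*\OO_{Y'}(-aG)$ satisfies $\II\OO_{Y'} = \OO_{Y'}(-aG)$. The zero set of $\II$ is $Z$.

Let $H$ be very ample with $\II \otimes \OO_Y(H)$ globally generated, and let $D \in |H|$ be general, so that $y \notin D$.
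Let $N$ be a positive integer divisible by all $a_i$, and so large that
\begin{equation}\label{EqA}
A := (N/a - b)H - (K_Y + \Delta) \quad \text{is ample.}
\end{equation}
Let $\sigma : Y_N \to Y$ be the normalized blowup of
$$\JJ = \II + \OO_Y(-ND),$$
and write $\JJ\OO_{Y_N} = \OO_{Y_N}(-E)$. The morphism $\sigma$ is an isomorphism outside $Z \cap D$.
Since $\JJ \otimes \OO_Y(NH)$ is globally generated, $N\sigma^*H - E$ is free and $\sigma$-ample.
Hence $H_N := (N+1)\sigma^*H - E$ is free and ample.

{\it Step 2: its canonical divisor.}
Put $\Delta_N = \sigma_*^{-1}\Delta$. We claim that
\begin{equation}\label{EqK}
K_{Y_N} + \Delta_N = \sigma^*(K_Y + \Delta) - \tfrac{1}{a}E .
\end{equation}
In particular, the left side is $\Q$-Cartier.

Let $w$ be a $\sigma$-exceptional prime divisor. It appears on the normalized blowup $Y''$ of $Y'$ along
$\JJ\OO_{Y'} = \OO_{Y'}(-aG) + \OO_{Y'}(-Nf^*D)$, because $Y''$ dominates $Y_N$.
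This ideal is locally generated by two elements, so the fibres of $Y'' \to Y'$ have dimension at most one.
The centre of $w$ on $Y'$ therefore has dimension at least $n-2$. It lies in $\Supp G \cap f^{-1}(D)$,
so it is a component of some $G_i \cap f^{-1}(D)$.

Work at the generic point of this centre. By Bertini's theorem, $Y'$ is smooth there,
the divisors $G_i = \{u = 0\}$ and $f^*D = \{t = 0\}$ are smooth and transversal,
and $G_i$ is the only component of $\Delta' + G$. Put $s = N/a_i$.
The ideal $\JJ\OO_{Y'} = (u^{a_i}, t^N)$ has the same normalized blowup as $(u, t^s)$.
So $w$ is the monomial valuation with $w(u) = s$ and $w(t) = 1$, and $w(E) = N$.
We have $f^*(K_Y + \Delta) = K_{Y'} + \Delta' + G$, and $G_i$ has coefficient $1 + a_i/a$ in $\Delta' + G$. Therefore
$$A_{\Delta}(w) = (s + 1) - s(1 + a_i/a) = 1 - N/a .$$
So the discrepancy of $w$ is $-w(E)/a$, which proves (\ref{EqK}).

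Let $Z_N$ be the closure of $\sigma^{-1}(Z \setminus D)$, with its reduced structure.
The ideal $\II$ vanishes on $Z_N$, so $E|_{Z_N} = N\sigma^*D|_{Z_N}$. Hence $H_N|_{Z_N} \sim \sigma^*H|_{Z_N}$.
In particular $\sigma$ is finite on $Z_N$. By (\ref{EqA}) and (\ref{EqK}),
\begin{equation}\label{EqZ}
-(K_{Y_N} + \Delta_N + bH_N)|_{Z_N} \sim_{\Q} \sigma^*A|_{Z_N} \quad \text{is ample.}
\end{equation}

{\it Step 3: a hyperbolic cover.}
General sections $s_0, \dots, s_n$ of $H_N$ define a finite morphism $Y_N \to \PP^n$.
Compose $\psi$ with a general automorphism of $\PP^n$; this changes neither $R$ nor $b$.
Let $X$ be a connected component of $Y_N \times_{\PP^n} P$, with finite projections $p : X \to Y_N$ and $q : X \to P$.

As $\psi$ is finite and flat, so is $p$. Hence $X$ satisfies Serre's condition $S_2$.
By Kleiman's transversality theorem \cite{Kl}, $X$ is smooth over the smooth locus of $Y_N$, in the sense that
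the preimage of this locus is non-singular. The complement of this preimage has codimension at least two.
So $X$ is a normal variety. Relative differentials commute with base change, so the ramification divisor of $p$ is $q^*R$.
With $\Delta_X = p^*\Delta_N$, and using $p^*H_N \sim q^*\psi^*\OO(1)$, we get
$$-(K_X + \Delta_X) \sim_{\Q} -p^*(K_{Y_N} + \Delta_N + bH_N) + q^*\big(b\,\psi^*\OO(1) - R\big) .$$
This divisor is $\Q$-Cartier, and by (\ref{EqZ}) it is ample on $p^{-1}(Z_N)$.
The branch locus of the general translate $\psi$ misses the image of the point $\sigma^{-1}(y)$.
So $\pi = \sigma \circ p$ is finite and \'etale over a neighbourhood $Y^{\circ} \subseteq Y \setminus D$ of $y$. \qed

\begin{setup}
{\bf Proof of Theorem \ref{ThB}}
\end{setup}

If $Y$ is $\Q$-Gorenstein, put $\Delta = 0$. Otherwise choose $r \ge 1$, with $rK_Y$ Cartier at $y$ if this is possible.
Let $r\Delta$ be the divisor of a general section of $\OO_Y(H - rK_Y)$, for a sufficiently ample Cartier divisor $H$.
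In both cases $\Delta$ is a boundary, $(Y,\Delta)$ is a pair, and $y \notin \Supp\Delta$ if $K_Y$ is $\Q$-Cartier at $y$.
Take $\pi : (X,\Delta_X) \to Y$ from Theorem \ref{ThB'}, and let $x \in \pi^{-1}(y)$.

If $K_Y$ is not $\Q$-Cartier at $y$, then $K_X$ is not $\Q$-Cartier at $x$, and so it is not ample at $x$.
Otherwise $\Nlc(Y,\Delta)$ has positive dimension at $y$, since $y \notin U(Y)$.
By Theorem \ref{ThB'} (3), there is a curve $\Gamma \ni x$ with $(K_X + \Delta_X) \cdot \Gamma < 0$.
Suppose that $K_X \sim_{\Q} A + E$ with $A$ ample, $E \ge 0$ and $x \notin \Supp E$.
Then $E + \Delta_X$ is effective, $\Q$-Cartier and misses $x$, so $(K_X + \Delta_X) \cdot \Gamma > 0$.
This is a contradiction. \qed

\begin{setup}
{\bf Proof of Proposition \ref{PropC}}
\end{setup}

Let $f : (Y,\Delta_Y) \to X$ be the lc modification. It is an isomorphism near $x$, and we regard $x$ as a point of $Y$.
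As at the start of the proof of Proposition \ref{relample}, $L = K_Y + \Delta_Y$ is nef.
It suffices to show that $x \notin \Bp(L)$, for then we can push forward as in the proof of Theorem \ref{ThA'} (1).

Suppose that $V$ is an irreducible component of $\Bp(L)$ through $x$.
Since $L$ is nef, $\Bp(L)$ is the union of the positive-dimensional subvarieties on which $L$ is not big
\cite[Theorem 1.4]{Bi17}. So $\dim V > 0$ and $L|_V$ is not big.
By the hypothesis and Lemma \ref{adj} (1), $V$ is not a stratum of $(Y,\Delta_Y)$.

Choose an ample $\Q$-divisor $A$ such that $\Bp(L)$ is the base locus of a Cartier multiple of $L - A$.
By Lemma \ref{centres} (1), $V$ is an lc centre of $(Y, \Delta_Y + D)$ for some $0 \le D \sim_{\Q} c(L - A)$.
Here $c > 0$, because $V$ is not a stratum of $(Y,\Delta_Y)$.
The variety $V$ is birational to $f(V)$, so it is not uniruled.
By Lemma \ref{adj} (1), $((1+c)L - cA)|_V$ is pseudo-effective. Thus $L|_V$ is big, a contradiction. \qed

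\end{document}
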